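\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Weighted Alexandrov--Fenchel inequalities]{Weighted Alexandrov--Fenchel inequalities for $k$-convex domains in space forms}
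\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among star-shaped $(k-1)$-convex domains in hyperbolic space, the centered geodesic ball is the unique minimizer of the $k$th weighted curvature integral when any lower one is prescribed. Hu and Li conjectured this for static convex domains, and Xu recently proved their conjecture. Our hypotheses are those of the Euclidean theorem of Guan and Li. The proof uses a new nonlocal inverse curvature flow. We also extend Xu's inequality between three weighted shifted curvature integrals, in hyperbolic space and in the hemisphere, to static convex $C^2$ domains whose shifted curvatures lie in a closed G\aa rding cone, and we determine all equality cases. Examples show that this second inequality, unlike the first, fails without static convexity.
\end{abstract}

\maketitle

\section{Introduction}

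For $\kappa\in\R^n$, write $p_k(\kappa)$ for the $k$th elementary symmetric polynomial divided by $\binom nk$, with $p_0=1$. Put
\[
\Gamma_0=\R^n,\qquad \Gamma_k=\{\kappa\in\R^n;\ p_1(\kappa)>0,\dots,p_k(\kappa)>0\},\quad 1\le k\le n .
\]
A hypersurface is \emph{$k$-convex} if its principal curvatures $\kappa$ lie in $\overline\Gamma_k$, and \emph{strictly $k$-convex} if they lie in $\Gamma_k$. Domains are always compact and connected.

The quermassintegrals of a convex body in $\R^{n+1}$ obey two classical families of inequalities \cite{Sch14}. They form a log-concave sequence, and balls minimize each of them when an earlier one is fixed. The second statement follows from the first, but it needs less convexity. Guan and Li \cite{GL09} proved that the sharp lower bounds for $\int p_{k-1}\,d\mu$ hold on all star-shaped $(k-1)$-convex hypersurfaces.

We study the weighted versions of these inequalities in $\M^{n+1}$, which stands for hyperbolic space $\Hy^{n+1}$ (curvature $c=-1$, $\lambda=\sinh$) or the open hemisphere $\Sp^{n+1}_+$ (curvature $c=1$, $\lambda=\sin$). Let $r$ be the distance to an origin $\cO$, which is the pole in the spherical case. For a domain $\Omega$ with $C^2$ boundary $\Sigma$, outward unit normal $\nu$, induced metric $g$ and second fundamental form $\II$, set
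\[
V=\lambda'(r),\qquad u=\ip{\lambda(r)\partial_r,\nu}.
\]
Following Hu and Li \cite{HL22} and Xu \cite{Xu26}, define for $\eps\in\R$
\[
W_0^\eps=(n+1)\int_\Omega V\,d\mathrm{vol},\qquad
W_k^\eps=\int_\Sigma (V-\eps u)\,p_{k-1}(\kappa-\eps)\,d\mu,\quad 1\le k\le n+1,
\]
where $\kappa-\eps=(\kappa_1-\eps,\dots,\kappa_n-\eps)$. We write $W_k=W_k^0$. The domain is \emph{star-shaped} if $u>0$, in which case $\Sigma$ is a radial graph around $\cO$. It is \emph{static convex} if
\[
S:=\II+c\,\frac uV\,g\ge0 .
\]
A static convex domain in $\Hy^{n+1}$ with $\cO$ in its interior is star-shaped and strictly convex \cite[Prop.~3]{Xu26}.

\subsection{Inequalities between two weighted curvature integrals}
Let $\omega_n=|\Sp^n|$. On the ball of radius $t$ centered at $\cO\in\Hy^{n+1}$, the integral $W^\eps_k$ takes the value
\[
h_{k,\eps}(t)=\omega_n\sinh^{n+1-k}t\,(\cosh t-\eps\sinh t)^k .
\]
This is strictly increasing in $t$ for $\eps\le0$. We write $h_k=h_{k,0}$.

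Hu and Li \cite[Conj.~1.1]{HL22} conjectured that $W_k\ge h_k\circ h_l^{-1}(W_l)$ for $l<k$ and all static convex domains containing $\cO$ in their interior. They proved the case $l=0$. Xu \cite[Thm.~5]{Xu26} proved the full conjecture and its version for $\eps\le0$, and Bi and Hu \cite{BH26} gave another proof for $\eps=0$. Without static convexity, the inequality was known for $(k,l)=(1,0)$ on all domains \cite{LX23}, and for $(k,l)=(2,0)$ on star-shaped strictly mean convex domains \cite{SX19}. Our main result removes static convexity for every pair $(k,l)$.

\begin{thm}\label{thm:two}
Let $n\ge1$, $0\le l<k\le n+1$ and $\eps\le0$. Let $\Omega\subset\Hy^{n+1}$ be a domain with star-shaped, $(k-1)$-convex $C^2$ boundary. Then
\begin{equation}\label{eq:two}
W_k^\eps\ \ge\ h_{k,\eps}\circ h_{l,\eps}^{-1}(W_l^\eps).
\end{equation}
Equality holds exactly when $\Omega$ is a geodesic ball centered at $\cO$.
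\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item In particular, the whole family \eqref{eq:two} holds for every convex $C^2$ domain with $\cO$ in its interior.
\item Let $n\ge2$ and $1\le k\le n$. Let $\Sigma$ be star-shaped and $k$-convex, with $|\Sigma|=\omega_n\sinh^n\rho$. De Lima and Gir\~ao \cite{dG16} proved $W_2\ge h_2(\rho)$ for smooth star-shaped strictly mean convex hypersurfaces. With Lemma~\ref{lem:approx} and Theorem~\ref{thm:two} this gives
\[
\int_\Sigma Vp_k\,d\mu\ge\omega_n\sinh^{n-k}\rho\,\cosh^{k+1}\rho .
\]
This bound was proved in \cite{GWW15,HLW22} under the assumption $\II\ge g$.
\item The theorems in \cite{Xu26,BH26} also cover static convex domains with $\II\ge\eps g$ that do not contain $\cO$. Our argument needs $u>0$ and does not treat such domains.
\end{enumerate}
\end{rem}

\subsection{Inequalities between three weighted curvature integrals}
For static convex domains, consider the inequality
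\begin{equation}\label{eq:three}
(W_k^\eps)^2\ge W_{k-1}^\eps W_{k+1}^\eps .
\end{equation}
The case $k=1$ does not depend on $\eps$ and is due to Xia \cite{Xia16}. Li and Xia \cite{LX19} treated $k=2$, $\eps=0$ for domains that are also convex. Xu \cite[Thm.~1]{Xu26} proved \eqref{eq:three} for all $k$ when $\Sigma$ is $C^3$ and $\II\ge\eps g$, and characterized equality when $\II>\eps g$. He expected that $C^2$ regularity suffices and that the strict inequality is unnecessary. For $\eps=0$ and smooth domains in $\Hy^{n+1}$, Bi and Hu \cite{BH26} weakened $\II\ge0$ to $\kappa\in\Gamma_{k-1}\cap\overline\Gamma_k$, with rigidity. The next theorem extends that statement to both space forms, to shifted curvatures and to the closed cone. It confirms both of Xu's expectations for $k\ge2$.

The \emph{circumradius} of $\Omega$ is the radius of the smallest ball of $\Hy^{n+1}$, or of $\Sp^{n+1}$, that contains $\Omega$.

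\begin{thm}\label{thm:three}
Let $2\le k\le n$. Let $\Omega\subset\M^{n+1}$ be a static convex domain with $C^2$ boundary and circumradius $R$. Suppose that $\eps<\lambda'(R)/\lambda(R)$ and that $\kappa-\eps\in\overline\Gamma_k$ on $\Sigma$. Then \eqref{eq:three} holds, with equality exactly when $\Omega$ is a geodesic ball.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item The condition $\eps<\lambda'(R)/\lambda(R)$ is automatic for $\eps\le1$ in $\Hy^{n+1}$ and for $\eps\le0$ in $\Sp^{n+1}_+$. It also follows from $\II\ge\eps g$, unless $\Omega$ is a ball. Indeed, if $\II\ge(\lambda'(R)/\lambda(R))g$, then by Blaschke's rolling theorem (see \cite{Dra24}) $\Omega$ lies in every ball of radius $R$ that is tangent to $\Sigma$ with the same outward normal. The smallest enclosing ball is unique, so all these balls coincide and equal $\Omega$.
\item Both convexity assumptions matter, already for $\eps=0$ in $\Hy^{n+1}$, $n\ge2$. In Appendix~\ref{app} we construct strictly convex domains that violate \eqref{eq:three} for all $1\le k\le n$, and static convex domains that violate it for all even $k$. We do not know whether $\overline\Gamma_k$ can be replaced by $\overline\Gamma_{k-1}$.
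\end{enumerate}
\end{rem}

\subsection{Outline of the proof}
The proofs of \eqref{eq:two} in \cite{Xu26,BH26} pass through \eqref{eq:three}, which is false in the setting of Theorem~\ref{thm:two}. We argue instead as follows.
\begin{enumerate}[1.]
\item The comparison of $W_{k+1}$ with $W_k$ is equivalent to $Q_k\ge1$, where
\begin{equation}\label{eq:Q}
Q_k=\frac{(W_{k+1}^2-W_k^2)^{\frac{n+1}2}}{\omega_n\,W_k^{\,n-k}\,W_{k+1}^{\,k}},\qquad 0\le k\le n .
\end{equation}
\item Put $\tau=u/V$ and $F=p_k/p_{k-1}$. The Euclidean isoperimetric inequality gives $Q_0\ge1$, $Q_n\ge1$, and the rough bound $Q_k\ge(\min F\cdot\min\tau)^{k(n+1)}$.
\item For $1\le k\le n-1$ we find explicit functions $a$ and $b$ such that $Q_k$ is nonincreasing along
\begin{equation}\label{eq:flow}
\partial_tX=\Big(\frac{a(\tau,s)}{F}-b(s)\,\tau\Big)\nu,\qquad s=s(t)=\frac{W_k(\Omega_t)}{W_{k+1}(\Omega_t)} .
\end{equation}
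The key point is that $\tau$ and $1/F$ have the same mean value $s$ with respect to $Vp_k\,d\mu$. We choose $a$ and $b$ so that the derivative of $Q_k$ is bounded by a nonpositive quadratic expression in $\tau-s$ and $1/F-s$.
\item The flow exists for all time, with $\min\tau\to1$ and $\liminf\min F\ge1$. So the rough bound becomes sharp as $t\to\infty$.
\end{enumerate}
Theorem~\ref{thm:three} comes from a spectral argument with a remainder term that survives $C^2$ approximation.

\subsection{Related results and methods}
For $a=1$, $b=0$, equation \eqref{eq:flow} is the inverse curvature flow of Gerhardt \cite{Ger11}. For $a=b=1$ it is the locally constrained flow of Scheuer and Xia \cite{SX19}. Combining a monotone quantity with a sharp inequality at infinity is the strategy of \cite{BHW16,dG16}. Our curvature estimates use test functions of the kind introduced in \cite{Ger90,Urb90}, and the equality case of Theorem~\ref{thm:two} adapts an argument of \cite{GL09}. The new ingredients are the speed in \eqref{eq:flow} and the monotonicity of $Q_k$. The unweighted quermassintegral inequalities were recently proved for convex domains in $\Hy^{n+1}$ by Wei and Zhang \cite{WZ26}, by a variational method.

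The projection to Euclidean space is taken from \cite{LX23,HLWX25}, and the interpretation of $W_k^\eps$ as a mixed volume is due to Xu \cite{Xu26}. The inequality in Theorem~\ref{thm:three} combines this interpretation with the Bochner method of Shenfeld and van Handel \cite{SvH19}. Alexandrov--Fenchel inequalities for $k$-convex functions on the sphere go back to Guan, Ma, Trudinger and Zhu \cite{GMTZ10}.

Section~\ref{sec:pre} collects standard facts, and Section~\ref{sec:proj} treats the projection. Section~\ref{sec:mono} proves the monotonicity, and Section~\ref{sec:flow} analyzes the flow. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Symmetric functions}
We regard $p_k$ also as a function of a symmetric matrix, and refer to \cite{Gar59,HS99} for the following facts. The cone $\Gamma_k$ is open and convex, and $\kappa+t\in\Gamma_k$ whenever $\kappa\in\overline\Gamma_k$ and $t>0$. Newton's inequalities $p_{j-1}p_{j+1}\le p_j^2$ hold on $\R^n$. On $\Gamma_k$, the quotient $F=p_k/p_{k-1}$ is concave, and both $p_k$ and $F$ have positive definite first derivatives. Denote the derivative of $F$ by $F^{ij}$. Newton's inequalities give, on $\Gamma_k$,
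\begin{equation}\label{eq:F}
p_j\ge F^j\quad(j\le k),\qquad
1\le\cF:=\sum_iF^{ii}\le k,\qquad
\cH:=\sum_iF^{ii}\kappa_i^2\ge F^2 .
\end{equation}

Let $\mathsf p$ be the symmetric $k$-linear form with $\mathsf p(M,\dots,M)=p_k(M)$.

\begin{lem}[\cite{Gar59}]\label{lem:garding}
Let $k\ge2$ and $M\in\Gamma_k$. For every symmetric matrix $Z$,
\[
\cN(Z):=\frac{\mathsf p(Z,M,\dots,M)^2}{p_k(M)}-\mathsf p(Z,Z,M,\dots,M)\ge0,
\]
with equality only if $Z\in\R M$.
\end{lem}

\begin{proof}
By G\aa rding's theorem, $t\mapsto p_k(Z-tM)$ has only real roots. The quantity $\cN(Z)$ is a positive multiple of their variance. If all roots equal $t_0$, then $\pm(Z-t_0M)\in\overline\Gamma_k\subset\overline\Gamma_2$. Thus $Z-t_0M$ has $p_1=0$ and $p_2\ge0$, so it vanishes.
\end{proof}

\subsection{Hypersurfaces in space forms}
The Minkowski formulas give (see \cite[Sect.~2.3]{Xu26})
\begin{equation}\label{eq:mink}
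W_k^\eps=\int_\Sigma u\,p_k(\kappa-\eps)\,d\mu\quad(k\le n),\qquad
W_k^\eps=\sum_{i=0}^k\binom ki(-\eps)^{k-i}W_i\quad(k\le n+1).
\end{equation}
In the rest of this section the ambient space is $\Hy^{n+1}$. Subscripts denote covariant derivatives in an orthonormal frame. With $\tau=u/V$ and $w=\log V$, we have
\begin{equation}\label{eq:struct}
\begin{gathered}
V_{ij}=Vg_{ij}-u\II_{ij},\qquad u_i=\II_{ij}V_j,\qquad
u_{ij}=\ip{\nabla V,\nabla\II_{ij}}+V\II_{ij}-u(\II^2)_{ij},\\
\tau_i=(\II_{ij}-\tau g_{ij})w_j,\qquad |\nabla w|^2=1-\tau^2-V^{-2}.
\end{gathered}
\end{equation}
Under a variation $\partial_tX=f\nu$,
\begin{equation}\label{eq:evol}
\begin{gathered}
\partial_tV=uf,\qquad \partial_tu=Vf-\ip{\nabla V,\nabla f},\qquad
\partial_t\tau=(1-\tau^2)f-\ip{\nabla w,\nabla f},\\
\partial_t\II_i^j=-f_{ij}-f(\II^2-g)_{ij},
\end{gathered}
\end{equation}
and by \cite[Prop.~3.1]{HL22},
\begin{equation}\label{eq:var}
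\frac d{dt}W_k=\int_\Sigma\big((n+1-k)Vp_k+k\,u\,p_{k-1}\big)f\,d\mu,\qquad 1\le k\le n .
\end{equation}
By approximation, \eqref{eq:var} also holds for a $C^2$ hypersurface moved by a smooth vector field. At a point of $\Sigma$ farthest from $\cO$ we have $\nu=\partial_r$ and $\kappa_i\ge\coth r$.

\begin{lem}\label{lem:approx}
A star-shaped $k$-convex $C^2$ hypersurface in $\Hy^{n+1}$ is a $C^2$ limit of smooth, star-shaped, strictly $k$-convex hypersurfaces.
\end{lem}

\begin{proof}
In the Poincar\'e ball centered at $\cO$ we have $\kappa_i=\frac12(1-|z|^2)\kappa_i^e+\ip{z,\nu^e}$, where $e$ marks Euclidean quantities. Here $\ip{z,\nu^e}>0$. For $t>1$ close to $1$, the dilation $z\mapsto tz$ changes $\kappa$ to
\[
A\kappa+(t-A)\ip{z,\nu^e}\in\Gamma_k,\qquad A=\frac{1-t^2|z|^2}{t(1-|z|^2)}\in(0,1).
\]
It remains to mollify the radial function.
\end{proof}

\section{Orthogonal projection}\label{sec:proj}

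Realize $\M^{n+1}$ as the set of $X=(x,V)\in\R^{n+1}\times(0,\infty)$ with $|x|^2+cV^2=c$, with the metric $|dx|^2+c\,dV^2$. Let $\pi$ be the linear projection to $\R^{n+1}$, and let $K=\pi(\Omega)$. We identify $\Sigma$ with $\partial K$. Let $\theta$, $\widehat\II$ and $d\hat\mu$ be the outward unit normal, second fundamental form and area element of $\partial K$. Put
\[
h=\ip{x,\theta},\qquad \varphi=\sqrt{1-ch^2}-\eps h,\qquad y=\pi(\nu-\eps X).
\]

\begin{lem}[\cite{LX23,HLWX25,Xu26}]\label{lem:proj}
We have $S=\widehat\II/\sqrt{1-ch^2}$, so $\Omega$ is static convex exactly when $K$ is convex. Moreover $\ip{y,\theta}=\varphi$, $dy=dx\circ(g^{-1}\II-\eps)$, $W_0=(n+1)|K|$, and
\begin{equation}\label{eq:proj}
W_k^\eps=\int h\,p_k(\kappa-\eps)\,d\hat\mu,\qquad
W_{k+1}^\eps=\int\varphi\,p_k(\kappa-\eps)\,d\hat\mu,\qquad 0\le k\le n .
\end{equation}
\end{lem}

\begin{proof}
The vector $(\theta,0)-chX$ is orthogonal to $X$ and to $T\Sigma$, so it equals $\sqrt{1-ch^2}\,\nu$. Hence
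\[
u=\frac{hV}{\sqrt{1-ch^2}},\qquad \II=\frac{\widehat\II-ch\,g}{\sqrt{1-ch^2}},\qquad \ip{\pi\nu,\theta}=\sqrt{1-ch^2}.
\]
In polar coordinates one sees that $\pi$ has Jacobian $V$. Therefore $V\,d\mu=\sqrt{1-ch^2}\,d\hat\mu$ and $u\,d\mu=h\,d\hat\mu$. The lemma follows from these formulas, the Weingarten equation and \eqref{eq:mink}.
\end{proof}

From here to the end of Section~\ref{sec:flow}, we work in $\Hy^{n+1}$ with $\eps=0$. Let $\Sigma$ be star-shaped and $k$-convex, $0\le k\le n$. Since $0<u<V$, we have $0<W_k<W_{k+1}$. Define $s$ and $\rho$ by $s=\tanh\rho=W_k/W_{k+1}$. The expression \eqref{eq:Q} is homogeneous of degree one in $(W_k,W_{k+1})$ and equals $1$ on centered balls. Hence
\begin{equation}\label{eq:Qrho}
W_k=Q_k\,h_k(\rho).
\end{equation}
Write $W_k=h_k(r_k)$. Then $W_{k+1}=W_k\coth\rho$ and $h_{k+1}(r_k)=W_k\coth r_k$. It follows that
\begin{equation}\label{eq:equiv}
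Q_k\ge1\iff r_k\ge\rho\iff W_{k+1}\ge h_{k+1}(r_k),
\end{equation}
and the same holds with equalities.

Since $(\varphi+h)(\varphi-h)=1$, the Cauchy--Schwarz inequality and \eqref{eq:proj} give
\begin{equation}\label{eq:CS}
W_{k+1}^2-W_k^2\ge\Big(\int p_k\,d\hat\mu\Big)^2,
\end{equation}
with equality only if $h$ is constant on $\{p_k>0\}$. We combine this with the isoperimetric inequality $|\partial K|^{n+1}\ge\omega_n\big((n+1)|K|\big)^n$.

\begin{lem}\label{lem:rough}
If $\Sigma$ is star-shaped and strictly $k$-convex, $k\ge1$, then $Q_k\ge(\min F\cdot\min\tau)^{k(n+1)}$.
\end{lem}

\begin{proof}
By \eqref{eq:CS} and \eqref{eq:F}, the numerator of $Q_k$ is at least
\[
(\min F)^{k(n+1)}|\partial K|^{n+1}\ge(\min F)^{k(n+1)}\omega_nW_0^n .
\]
By \eqref{eq:mink}, $W_j\ge(\min\tau)W_{j+1}$ for $j\le k$. So $W_k^{n-k}W_{k+1}^k\le(\min\tau)^{-k(n+1)}W_0^n$.
\end{proof}

The next lemma is due to Li and Xu \cite{LX23} for $k=0$. For $k=n$ we follow \cite[Sect.~6.2]{Xu26}, observing that static convexity is not needed.

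\begin{lem}\label{lem:ends}
Let $k\in\{0,n\}$, and let $\Sigma$ be star-shaped, $k$-convex and $C^2$. Then $Q_k\ge1$, with equality only for centered spheres.
\end{lem}

\begin{proof}
By \eqref{eq:CS}, the inequality follows from
\begin{equation}\label{eq:iso}
\Big(\int p_k\,d\hat\mu\Big)^{n+1}\ge\omega_nW_k^{n-k}W_{k+1}^k .
\end{equation}
For $k=0$ this is the isoperimetric inequality for $K$.

For $k=n$, by Lemma~\ref{lem:approx} it suffices to prove \eqref{eq:iso} for smooth strictly convex $\Sigma$. Then $y=(\theta+hx)/\varphi$ is an immersion with unit normal $\theta$ and area element $p_n\,d\hat\mu$. As $\ip{y,\theta}>0$, the map $y/|y|:\Sigma\to\Sp^n$ is a covering. As $\ip{y,x}>0$, it is homotopic to the diffeomorphism $x/|x|$, so it is a diffeomorphism. Thus $y(\Sigma)$ bounds a domain $L$ with $|\partial L|=\int p_n\,d\hat\mu$ and $(n+1)|L|=\int\varphi p_n\,d\hat\mu=W_{n+1}$. Now \eqref{eq:iso} is the isoperimetric inequality for $L$.

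Suppose $Q_k=1$. Then $h$ is constant on the open set $\{p_k>0\}$. This set contains a farthest point from $\cO$, where $h=\max|x|$. Since $h\le|x|$, the set lies in a centered sphere. So $p_k$ is constant on it, and the set is also closed. Hence it is all of $\Sigma$.
\end{proof}

\section{A monotone quantity}\label{sec:mono}

In this section and the next, $1\le k\le n-1$ and $m=n-k$.

\subsection{Choice of the speed}
For $s\in[0,1]$ define
\begin{gather*}
\vartheta=\frac{m+(k+1)s^2}{m+1+ks^2}\in[\tfrac12,1],\qquad N=2-(k-1)(m-1)-k(k+1)s^2,\\
\gamma=\frac s{m+1}\Big(2k-\frac{k+1}\vartheta\Big)=-\frac{sN}{(m+1)(m+(k+1)s^2)} .
\end{gather*}
For $\tau\in[0,1]$ we set
\begin{equation}\label{eq:ab}
\begin{aligned}
&a=\frac1{1+\gamma\tau},&&b=0,&&\beta=0&&\text{if }N\le0,\\
&a=1+\beta(\tau-s),\quad&&b=\tfrac32\beta s,\quad&&\beta=\frac{-(m+1)\gamma}{m+1-\frac32ks^2}\quad&&\text{if }N>0.
\end{aligned}
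\end{equation}
The second case occurs only if $k=1$, $m=1$ or $k=m=2$. Primes on $a$ denote derivatives in $\tau$.

\begin{lem}\label{lem:ab}
The functions $\beta$ and $\max\{\gamma,0\}$, which determine $a$ and $b$, are Lipschitz in $s\in[0,1]$. We have $b=0$ at $s=1$, and
\begin{gather}
0\le\beta<\tfrac38,\qquad \tfrac1n\le a\le2,\qquad a'\le1,\qquad 0\le b\le\tfrac12,\qquad a-b\ge\tfrac1{3n},\label{eq:ab1}\\
\max\Big\{0,\ \frac{(a')^2}{2a}-a''\Big\}\le2a-\tau a' .\label{eq:ab2}
\end{gather}
\end{lem}

\begin{proof}
If $N\le0$, then $0\le\gamma\le k\le n-1$, $a'\le0$ and $a''=2(a')^2/a$. This gives \eqref{eq:ab1} and \eqref{eq:ab2}. The value $s=1$ belongs to this case.

If $N>0$, then $N\le2-2ks^2$ shows that $ks^2<1$ and $m+1-\frac32ks^2\ge\max\{N,\frac12\}$. So $\beta$ is Lipschitz across $N=0$, and
\[
0\le\beta\le\frac s{1+2s^2}\le\frac1{\sqrt8}<\frac38,\qquad \beta s\le\frac13 .
\]
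Hence $\frac23\le a\le2$, $b\le\frac12$ and $a-b\ge\frac16$. The left side of \eqref{eq:ab2} is at most $\frac18$, and the right side is at least $\frac43-\frac38$.
\end{proof}

\subsection{Monotonicity}
Let $s=W_k/W_{k+1}$ and $\Lambda=\vartheta/s$. Differentiating \eqref{eq:Q} along $\partial_tX=f\nu$ and using \eqref{eq:var}, we find
\begin{equation}\label{eq:dQ}
\frac d{dt}\log Q_k=\frac{m+1+ks^2}{(1-s^2)W_{k+1}}\Big(\frac{dW_{k+1}}{dt}-\Lambda\frac{dW_k}{dt}\Big)
=\frac{m+1+ks^2}{(1-s^2)W_{k+1}}\int_\Sigma\cE f\,d\mu,
\end{equation}
where
\[
\cE=mVp_{k+1}+(k+1)up_k-\Lambda\big((m+1)Vp_k+kup_{k-1}\big).
\]

\begin{prop}\label{prop:mono}
Let $\Sigma$ be star-shaped, strictly $k$-convex and $C^2$. Put $q=1/F$ and $f=aq-b\tau$, with $a,b$ given by \eqref{eq:ab} at $s=W_k/W_{k+1}$. Then $\int_\Sigma\cE f\,d\mu\le0$. If $\cE\equiv0$, then $\Sigma$ is a centered sphere.
\end{prop}

\begin{proof}
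Let $\E$ denote the mean with respect to the probability measure $Vp_k\,d\mu/W_{k+1}$. Put
\[
\xi=q-s,\qquad \eta=\tau-s,\qquad \delta=k+1-k\vartheta\ge1 .
\]
The two expressions $W_k=\int Vp_{k-1}\,d\mu=\int up_k\,d\mu$ say that
\begin{equation}\label{eq:mean}
\E[\xi]=\E[\eta]=0 .
\end{equation}
Newton's inequality reads $qp_{k+1}\le p_k$, and $\int up_{k+1}\,d\mu=W_{k+1}$ by \eqref{eq:mink}. Hence
\begin{equation}\label{eq:newton}
\int_\Sigma Vp_{k+1}f\,d\mu\le W_{k+1}\,\E[a-b].
\end{equation}
It follows that $\int\cE f\,d\mu\le W_{k+1}\,\E[aP_1+bP_2]$, where
\begin{align*}
P_1&=m+(k+1)\tau q-\Lambda(m+1)q-\Lambda k\tau q^2,\\
P_2&=-m-(k+1)\tau^2+\Lambda(m+1)\tau+\Lambda k\tau^2q .
\end{align*}
Both polynomials vanish at $q=\tau=s$ by the definition of $\vartheta$. Expanding at this point gives
\begin{equation}\label{eq:P}
P_1=s\delta\eta-\Lambda(m+1)(1+\gamma\tau)\xi-\Lambda k\tau\xi^2,\qquad
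P_2=\Lambda k\tau^2\xi-\delta\eta^2+\big(\Lambda(m+1)-2s\delta\big)\eta .
\end{equation}

\textbf{Case 1: $N\le0$.} Here $a(1+\gamma\tau)=1$, $b=0$, and $a$ is nonincreasing in $\tau$. By \eqref{eq:mean},
\[
\E[aP_1+bP_2]=s\delta\,\E\big[(a(\tau,s)-a(s,s))\,\eta\big]-\Lambda k\,\E[a\tau\xi^2]\le-\Lambda k\,\E[a\tau\xi^2]\le0 .
\]

\textbf{Case 2: $N>0$.} Here $a=1+\beta\eta$ and $\beta>0$. The part of $aP_1+bP_2$ that is linear in $\xi$ is $-\Lambda G(\tau)\xi$, where
\[
G(\tau)=(m+1)(1+\gamma\tau)\big(1+\beta(\tau-s)\big)-kb\tau^2 .
\]
The definition of $\beta$ says precisely that $G(0)=G(s)$. Since $G$ is quadratic,
\[
G(\tau)=G(s)+\beta\big((m+1)\gamma-\tfrac32ks\big)\tau\eta
=G(s)-\frac\beta\Lambda\Big(k+1-\frac{k\vartheta}2\Big)\tau\eta .
\]
Using \eqref{eq:mean}, we obtain
\[
\E[aP_1+bP_2]=-\E\Big[\Lambda ka\tau\,\xi^2-\beta\Big(k+1-\frac{k\vartheta}2\Big)\tau\,\xi\eta+\frac{\beta s\delta}2\,\eta^2\Big].
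\]
The quadratic form in $(\xi,\eta)$ is positive definite provided that
\begin{equation}\label{eq:disc}
\beta\tau(k+1)^2<2k\vartheta\delta\,a .
\end{equation}
The number $z=k\vartheta/(k+1)$ is at least $\frac14$, and it is less than $\frac12$ because $\gamma<0$. So
\[
2k\vartheta\delta=2(k+1)^2z(1-z)\ge\tfrac38(k+1)^2 .
\]
Also $a-\tau=(1-\beta)(1-\tau)+\beta(1-s)\ge0$ and $\beta<\frac38$. This proves \eqref{eq:disc}.

In both cases $\int\cE f\,d\mu\le0$. Equality forces $\xi\equiv0$ and equality in \eqref{eq:newton}, that is, $qp_{k+1}\equiv p_k$. If $\cE\equiv0$, we therefore have $0=q\cE/(Vp_k)=P_1=s\delta\eta$. So $\tau\equiv s$. At the nearest and the farthest point from $\cO$ we have $\tau=\tanh r$. Hence $r$ is constant.
\end{proof}

\section{The expanding flow}\label{sec:flow}

\begin{prop}\label{prop:flow}
Let $\Sigma_0$ be smooth, star-shaped and strictly $k$-convex. Then \eqref{eq:flow}, with $a,b$ as in \eqref{eq:ab}, has a solution $\Sigma_t$, $t\in[0,\infty)$, with the same three properties. Moreover,
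\[
\lim_{t\to\infty}\min_{\Sigma_t}\tau=1,\qquad \liminf_{t\to\infty}\min_{\Sigma_t}F\ge1 .
\]
\end{prop}

The proof occupies this section.

\subsection{Local existence and evolution equations}
Write $\Sigma_t$ as a radial graph. Up to tangential diffeomorphisms, \eqref{eq:flow} becomes
\begin{equation}\label{eq:scalar}
\partial_tr=\frac{f}{\ip{\partial_r,\nu}},\qquad f=aq-b\tau .
\end{equation}
If the function $s(t)$ is prescribed, this is a parabolic equation on $\Sp^n$. It is convex in $D^2r$ because $1/F$ is convex on $\Gamma_k$.

Let $\mathcal C\subset C^0[0,T]$ be the compact convex set of functions $s:[0,T]\to[0,1]$ with $s(0)=W_k(\Omega_0)/W_{k+1}(\Omega_0)$ and $|s(t)-s(t')|\le|t-t'|^{1/2}$. For small $T$, standard parabolic theory gives a unique solution of \eqref{eq:scalar} for each $s\in\mathcal C$, with $C^{2+\alpha,1+\alpha/2}$ bounds independent of $s$. By uniqueness and compactness, the function $t\mapsto W_k(\Omega_t)/W_{k+1}(\Omega_t)$ depends continuously on $s$. By \eqref{eq:var} it is uniformly Lipschitz in $t$, so it lies in $\mathcal C$ if $T$ is small enough. Schauder's fixed point theorem now yields a solution of \eqref{eq:flow}. It is smooth in space, and $s$ and all spatial derivatives of $r$ are $C^1$ in time.

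Let $[0,T^*)$ be a maximal interval on which the solution is star-shaped and strictly $k$-convex. By \eqref{eq:dQ} and Proposition~\ref{prop:mono}, $Q_k$ is nonincreasing there. Spatial maxima and minima below are locally Lipschitz in $t$, and differential inequalities for them hold almost everywhere. Put $f_\tau=a'q-b$ and
\[
\cL=\partial_t-aq^2F^{ij}\nabla_i\nabla_j+f_\tau\ip{\nabla w,\nabla\,\cdot\,}.
\]

\begin{lem}
Along \eqref{eq:flow},
\begin{align}
\cL u&=u\big(aq^2\cH-b+f_\tau|\nabla w|^2\big),\label{eq:Lu}\\
\cL\tau&=\tau\big(aq^2(\cH+\cF)-2aq\tau-b(1-\tau^2)\big)+2aq^2F^{ij}\tau_iw_j,\label{eq:Ltau}\\
\cL f&=f\big(aq^2(\cH-\cF)+f_\tau(1-\tau^2)\big)+\dot f,\qquad |\dot f|\le C(n)(1+q)|s'|.\label{eq:Lf}
\end{align}
\end{lem}

\begin{proof}
We have $\nabla f=-aq^2\nabla F+f_\tau\nabla\tau$ and $V\nabla\tau=\nabla u-u\nabla w$. Insert these into $\partial_tu$ in \eqref{eq:evol}, and use $F^{ij}u_{ij}=\ip{\nabla V,\nabla F}+VF-u\cH$. The terms with $\nabla F$ and $\nabla u$ cancel, and $V(f-aq)=-bu$. This gives \eqref{eq:Lu}. Similarly,
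\[
\cL V=V\big(2aq\tau-b\tau^2-aq^2\cF+f_\tau|\nabla w|^2\big),
\]
and \eqref{eq:Ltau} follows from the quotient rule. Finally, $\partial_tf=-aq^2\partial_tF+f_\tau\partial_t\tau+\dot f$, where $\dot f$ comes from the dependence of $a$ and $b$ on $s$. Now \eqref{eq:evol} and Lemma~\ref{lem:ab} give \eqref{eq:Lf}.
\end{proof}

\subsection{Long-time existence}

\begin{lem}\label{lem:tau}
Let $\tau_0=\min_{\Sigma_0}\tau$ and $c_0=\tau_0/(3n)$. On $[0,T^*)$ we have
\[
\tau\ge\tau_0,\qquad 1-\tau\le e^{-c_0t},\qquad 1-s\le e^{-c_0t},\qquad\text{and}\qquad\int_0^{T^*}|s'|\,dt<\infty .
\]
\end{lem}

\begin{proof}
By \eqref{eq:F},
\[
q^2(\cH+\cF)-2q\tau\ge1+q^2-2q\tau\ge1-\tau^2 .
\]
So \eqref{eq:Ltau} and \eqref{eq:ab1} show that $\tau_*=\min\tau$ satisfies $\tau_*'\ge\tau_*(1-\tau_*^2)/(3n)$. This gives the bounds for $\tau$, and also the bound for $s=\E[\tau]$.

Since $f\ge-b\tau$, equations \eqref{eq:var} and \eqref{eq:mean} give
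\[
\frac{dW_k}{dt}=W_{k+1}\,\E\big[(m+1+k\tau q)f\big]\ge-bW_{k+1}\,\E\big[(m+1)\tau+kq\big]\ge-(n+1)W_k .
\]
As $Q_k$ is nonincreasing, \eqref{eq:Qrho} yields $\frac d{dt}\log h_k(\rho)\ge-(n+1)$. Since $(\log h_k)'\ge1$, we get $\rho'\ge-(n+1)$. Thus
\[
s'=(1-s^2)\rho'\ge-2(n+1)e^{-c_0t}.
\]
So the negative part of $s'$ is integrable. As $s$ is bounded, $|s'|$ is integrable too.
\end{proof}

\begin{lem}
$T^*=\infty$.
\end{lem}

\begin{proof}
Suppose $T^*<\infty$. Constants $C$ may depend on $\Sigma_0$ and $T^*$.

\textbf{Step 1. The $C^1$ estimate.} From $\tau=\tanh r\,\ip{\partial_r,\nu}\ge\tau_0$ we get positive lower bounds for $r$ and $\ip{\partial_r,\nu}$. At a maximum of $r$ we have $F>1$, so $f\le2$. Hence $r$ is bounded in $C^1$, and $\tau_0\le u\le C$.

\textbf{Step 2. A lower bound for $F$.} Suppose $\max(f/u)\ge1/\tau_0$. At a maximum point we have $f\ge1$, and so $1+q\le Cf$. By \eqref{eq:Lu}, \eqref{eq:Lf} and \eqref{eq:struct}, at this point
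\[
\partial_t\log\frac fu\le-aq^2\cF+f_\tau V^{-2}+b+C|s'|\le-\frac{q^2}n+q+\frac12+C|s'|\le C+C|s'| .
\]
Lemma~\ref{lem:tau} gives $f\le C$. Hence $q\le C$.

\textbf{Step 3. An upper bound for the curvatures.} Let $\kappa_1$ be the largest principal curvature. Consider a spatial maximum of $\kappa_1/u$ at which $\kappa_1\ge1$, and diagonalize $\II$ there. As usual, we may compute with the component $\II_1^1$ in place of $\kappa_1$. The commutation formula $\II_{ii;11}=\II_{11;ii}+(\kappa_i-\kappa_1)(\kappa_1\kappa_i-1)$ and the concavity of $F$ give
\[
F_{11}\le F^{ii}\II_{11;ii}+\kappa_1(\cH+\cF)-F(\kappa_1^2+1).
\]
By \eqref{eq:struct}, $|\tau_1|\le\kappa_1$ and $\tau_{11}=\ip{\nabla w,\nabla\II_{11}}-\tau\kappa_1^2+O(\kappa_1)$. Completing the square in $F_1$, we find
\begin{align*}
-f_{11}&=aq^2F_{11}-f_\tau\tau_{11}-2aq^3F_1^2+2a'q^2F_1\tau_1-a''q\tau_1^2\\
&\le aq^2F_{11}-f_\tau\tau_{11}+q\Big(\frac{(a')^2}{2a}-a''\Big)\tau_1^2 .
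\end{align*}
Insert these estimates into $\partial_t\II^1_1=-f_{11}-f(\kappa_1^2-1)$. The explicit terms in $\kappa_1^2$ have total coefficient $-aq+\tau f_\tau-f=-(2a-\tau a')q$. Since $q$ and $\cF$ are bounded, \eqref{eq:ab2} gives
\[
\cL\II_1^1\le aq^2\cH\kappa_1-(2a-\tau a')q\kappa_1^2+q\Big(\frac{(a')^2}{2a}-a''\Big)\tau_1^2+C\kappa_1\le(aq^2\cH+C)\kappa_1 .
\]
Together with \eqref{eq:Lu}, this shows that $\partial_t\log(\kappa_1/u)\le C$ at the maximum point. Hence $\kappa_1\le C$.

\textbf{Step 4. Continuation.} By Steps 2 and 3 and \eqref{eq:F}, $\kappa$ stays in a compact subset of $\Gamma_k$. So \eqref{eq:scalar} is uniformly parabolic, and $s'$ is bounded by \eqref{eq:var}. The equation is convex in $D^2r$ and Lipschitz in $t$. Krylov's $C^{2,\alpha}$ estimate \cite{Kry87} and the Schauder estimates then bound all spatial derivatives of $r$. Thus $\Sigma_t$ converges smoothly to a star-shaped strictly $k$-convex hypersurface as $t\to T^*$. The flow can be continued from there, which is a contradiction.
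\end{proof}

\subsection{Behavior at infinity}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
It remains to show that $\limsup_{t\to\infty}\max q\le1$. By Lemma~\ref{lem:ab}, Lemma~\ref{lem:tau} and \eqref{eq:struct}, we have, uniformly as $t\to\infty$,
\[
\tau\to1,\qquad |\nabla w|\to0,\qquad b\to0,\qquad a\to a_\infty:=a(1,1)>0 .
\]
For large $t$ put $\Phi=f/(2\tau-1)$. Fix $\sigma>0$, and consider a large time at which $\max\Phi\ge(1+2\sigma)a_\infty$. At a maximum point we have $q\ge1+\sigma$ and $1+q\le Cf$. Set $Y=q^2(\cH+3\cF)\ge1+3q^2$. Then
\[
q^2|F^{ij}\tau_iw_j|\le q^2|\nabla w|^2\sum_iF^{ii}(|\kappa_i|+1)=o(1)Y .
\]
Therefore \eqref{eq:Ltau} and \eqref{eq:Lf} give, at this point,
\begin{align*}
\partial_t\log\Phi\le\frac{\cL f}f-\frac{2\cL\tau}{2\tau-1}
&\le aq^2(\cH-\cF)-2\big(aq^2(\cH+\cF)-2aq\big)+o(1)Y+C|s'|\\
&=-a(Y-4q)+o(1)Y+C|s'| .
\end{align*}
The function $4q/(1+3q^2)$ is strictly decreasing for $q\ge1$ and equals $1$ at $q=1$. So $4q/Y$ is bounded by a constant less than $1$ that depends only on $\sigma$. Hence there is $c_\sigma>0$ such that
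\[
\frac d{dt}\log\max\Phi\le-c_\sigma+C|s'|
\]
at almost all large times with $\max\Phi\ge(1+2\sigma)a_\infty$. Since $\int_t^\infty|s'|\to0$, we conclude that $\limsup\max\Phi\le(1+2\sigma)a_\infty$. As $aq=(2\tau-1)\Phi+b$ and $\sigma$ is arbitrary, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm:two} and \ref{thm:three}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:two}}
We first prove the following claim for $0\le k\le n$: every star-shaped $k$-convex $C^2$ hypersurface has $Q_k\ge1$, with equality only for centered spheres. By Lemma~\ref{lem:ends} we may assume $1\le k\le n-1$.

\textbf{Step 1. The inequality.} By Lemma~\ref{lem:approx} we may assume that $\Sigma$ is smooth and strictly $k$-convex. Run the flow from $\Sigma$. Proposition~\ref{prop:mono}, Lemma~\ref{lem:rough} and Proposition~\ref{prop:flow} give
\[
Q_k(\Omega)\ge\lim_{t\to\infty}Q_k(\Omega_t)\ge\liminf_{t\to\infty}\Big(\min_{\Sigma_t}F\cdot\min_{\Sigma_t}\tau\Big)^{k(n+1)}\ge1 .
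\]

\textbf{Step 2. Equality.} Let $\Sigma$ be as in the claim, with $Q_k=1$. The set $\Sigma_+=\{\kappa\in\Gamma_k\}$ is open and contains a farthest point from $\cO$. Small deformations of either sign supported in $\Sigma_+$ preserve the hypotheses. So Step 1 and \eqref{eq:dQ} give $\cE=0$ on $\Sigma_+$. Dividing this equation by $Vp_{k-1}$ and using Newton's inequality, we obtain
\[
\Lambda\big((m+1)F+k\tau\big)\le F\big(mF+(k+1)\tau\big)\le2F\big((m+1)F+k\tau\big).
\]
Thus $F\ge\Lambda/2$, and $p_j\ge(\Lambda/2)^j$ for $j\le k$ on $\Sigma_+$. So $\Sigma_+$ is closed and equals $\Sigma$. By Proposition~\ref{prop:mono}, $\Sigma$ is a centered sphere. This proves the claim.

\textbf{Step 3. General $k$, $l$ and $\eps$.} Centered balls give equality in \eqref{eq:two} by definition. Let $\Omega$ be as in the theorem and not a centered ball. By the claim and \eqref{eq:equiv}, the radii $r_i=h_i^{-1}(W_i)$ are well defined for $i\le k$, and $r_0<r_1<\dots<r_k$. This settles the case $\eps=0$.

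Let $\eps<0$. By \eqref{eq:mink}, $W_l^\eps\ge h_{l,\eps}(r_0)$, so $W_l^\eps=h_{l,\eps}(t)$ for some $t>0$. Put $d_i=|\eps|^{-i}(W_i-h_i(t))$. By \eqref{eq:mink} again,
\[
\sum_{i=0}^l\binom li d_i=0,\qquad W_k^\eps-h_{k,\eps}(t)=|\eps|^k\sum_{i=0}^k\binom kid_i .
\]
Let $j\le l$ be the first index with $d_j\ge0$. Since the $r_i$ increase strictly, $d_i>0$ for $j<i\le k$. The ratio $\binom ki/\binom li$ increases with $i\le l$. Therefore
\[
\sum_{i=0}^k\binom kid_i>\sum_{i=0}^l\binom kid_i\ge\frac{\binom kj}{\binom lj}\sum_{i=0}^l\binom lid_i=0 .
\]
So \eqref{eq:two} holds strictly. \qed

\subsection{Proof of Theorem \ref{thm:three}}
We use the notation of Lemma~\ref{lem:proj}. Since $K$ is convex, $h$ and $\varphi$ are functions of $\theta\in\Sp^n$, and $h$ is the support function of $K$.

\textbf{Step 1. Two consequences of the bound on $\eps$.} Let $P$ be the center of the smallest ball containing $\Omega$. It lies in the convex hull of $\Omega$, hence in $\M^{n+1}$. Put $\kappa_R=\lambda'(R)/\lambda(R)>\eps$.

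For $\theta\in\Sp^n$, the function $d_\theta(X)=\lambda^{-1}(\ip{x,\theta})$ is the signed distance to a totally geodesic hypersurface. Its maximum on $\Omega$ is $d=\lambda^{-1}(h(\theta))$, and $d\le d_\theta(P)+R$. On the sphere, $\{d_\theta\le d\}$ is a ball of radius $\frac\pi2+d$ containing $\Omega$, so $R-d\le\frac\pi2$. In both geometries it follows that
\[
\lambda(R)\sqrt{1-ch^2}-\lambda'(R)h=\lambda(R-d)\ge\lambda(-d_\theta(P))=-\ip{\pi(P),\theta}.
\]
Thus $\varphi+\ip{\pi(P),\theta}/\lambda(R)\ge(\kappa_R-\eps)h$. Also $h>\ip{x_0,\theta}$ for any interior point $x_0$ of $K$. Hence there is $v\in\R^{n+1}$ with
\begin{equation}\label{eq:pos}
\varphi_+:=\varphi+\ip{v,\theta}>0\quad\text{on }\Sp^n .
\end{equation}

At a point $X$ where $\Sigma$ touches the enclosing sphere, we have $\II\ge\kappa_Rg$ and $P=\lambda'(R)X-\lambda(R)\nu$. The last coordinate of $\nu$ is $-cu$, so $\kappa_RV+cu=V(P)/\lambda(R)>0$ at $X$. Therefore the open set
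\[
U=\{X\in\Sigma;\ S>0,\ \kappa-\eps\in\Gamma_k\}
\]
is nonempty.

\textbf{Step 2. The nondegenerate case.} Assume for now that $\Sigma$ is smooth, that $U=\Sigma$, and that \eqref{eq:pos} holds. Parametrize $\Sigma$ by $\theta$. For $f\in C^2(\Sp^n)$ put
\[
A_f=D^2f+fg_{\Sp^n},\qquad M_f=A_h^{-1/2}A_fA_h^{-1/2},\qquad M=M_\varphi .
\]
By Lemma~\ref{lem:proj}, $\ip{y,\theta}=\varphi$ and $\ip{dy,\theta}=0$. So $y=D\varphi+\varphi\theta$ and $dy=A_\varphi$, just as $dx=A_h$. Hence $M$ has eigenvalues $\kappa-\eps$. The form
\[
\mathsf V(f_0,\dots,f_k)=\int_{\Sp^n}f_0\,\mathsf p(M_{f_1},\dots,M_{f_k})\,d\hat\mu,\qquad d\hat\mu=\det A_h\,d\theta,
\]
is $n+1$ times the mixed volume of $f_0,\dots,f_k$ and $n-k$ copies of $h$. It is therefore symmetric in all its arguments \cite[Sect.~5.3]{Sch14}, and it vanishes if one of them is linear.

Let $(\cdot\,,\cdot)$ and $\|\cdot\|$ refer to the space $L^2(p_k(M)\,d\hat\mu/\varphi_+)$. Define
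\[
\cA f=\varphi_+\frac{\mathsf p(M_f,M,\dots,M)}{p_k(M)},\qquad\text{so that}\qquad(f_0,\cA f_1)=\mathsf V(f_0,f_1,\varphi,\dots,\varphi).
\]
The operator $\cA$ is elliptic and self-adjoint, and $\cA\varphi_+=\varphi_+>0$. So $1$ is its largest eigenvalue and is simple. By the symmetry of $\mathsf V$ and Lemma~\ref{lem:garding},
\begin{equation}\label{eq:bochner}
\|\cA f\|^2-(f,\cA f)=\int\varphi_+\,\cN(M_f)\,d\hat\mu\ge0 .
\end{equation}
Hence $\cA$ has no eigenvalue in $(0,1)$, and $\cA\le0$ on $\varphi_+^\perp$.

By \eqref{eq:proj},
\begin{equation}\label{eq:Wpos}
W^\eps_{k+1}=\int\varphi_+\,p_k(\kappa-\eps)\,d\hat\mu>0 .
\end{equation}
Take $\alpha=W_k^\eps/W_{k+1}^\eps$ and $f=h-\alpha\varphi$. Then \eqref{eq:proj} gives $(f,\varphi_+)=0$ and
\[
\mathcal D:=\frac{(W_k^\eps)^2}{W_{k+1}^\eps}-W_{k-1}^\eps=-(f,\cA f)\ge0 .
\]
This is \eqref{eq:three}.

To obtain a remainder term, let $\psi\in\varphi_+^\perp$ be the smooth solution of $\psi-\cA\psi=f$. Expand in eigenfunctions of $-\cA$, and use $t^2\le t^2+t\le t(1+t)^2$ for $t\ge0$. With \eqref{eq:bochner}, this gives
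\begin{equation}\label{eq:rem}
\|f-\psi\|^2=\|\cA\psi\|^2\le\mathcal D,\qquad
\int\varphi_+\Big(\cN(M_\psi)+\frac{\mathsf p(M_\psi,M,\dots,M)^2}{p_k(M)}\Big)d\hat\mu\le2\mathcal D .
\end{equation}
By Lemma~\ref{lem:garding}, the expression in parentheses is a positive definite quadratic form in $M_\psi$. It depends continuously on $M\in\Gamma_k$.

\textbf{Step 3. Approximation.} In the general case put $\eps_i=\eps-1/i$, so that $\kappa-\eps_i\in\Gamma_k$. We can approximate $\partial K$ in $C^2$ by smooth convex hypersurfaces of positive curvature. For example, mollify the gauge function of $K$ about an interior point, add a small multiple of $|x|^2$, and take a level set. This gives domains $\Omega_i\to\Omega$ in $C^2$ such that Step 2 applies to $(\Omega_i,\eps_i)$ for large $i$, with the same vector $v$. Letting $i\to\infty$ proves \eqref{eq:three}. The identity in \eqref{eq:Wpos} also passes to the limit, and $W_{k+1}^\eps>0$ because $U\ne\emptyset$.

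\textbf{Step 4. Equality.} For a geodesic ball, the definition and \eqref{eq:mink} show that $(W_j^\eps)_j$ is a geometric sequence, so equality holds.

Conversely, suppose that equality holds, so that $\mathcal D_i\to0$. Fix $X\in U$. Near $\pi(X)$, the Gauss map of $\partial K$ is a $C^1$ diffeomorphism, and the Gauss maps of $\partial K_i$ converge to it in $C^1$. Hence $\theta(X)$ has a neighborhood $U'\subset\Sp^n$ on which the support functions converge in $C^2$, the matrices $A_h$ stay uniformly positive, and the matrices $M$ stay in a compact subset of $\Gamma_k$. By \eqref{eq:rem},
\[
\psi_i\to h-\alpha\varphi\quad\text{and}\quad A_{\psi_i}\to0\qquad\text{in }L^2(U').
\]
So $A_h=\alpha A_\varphi$ on $U'$, first in the sense of distributions and then pointwise. It follows that $\alpha>0$ and $\II=\kappa_0g$ on $U$, where $\kappa_0=\eps+1/\alpha$.

We finish with a connectedness argument, as in \cite{BH26}. On $U$ we have $\nabla u=-c\kappa_0\nabla V$. Thus on each component of $U$, the tensor $VS=(\kappa_0V+cu)g$ is a constant positive multiple of $g$. Both conditions defining $U$ therefore persist on the closure of the component, so the component is all of $\Sigma$. Then $\nu-\kappa_0X$ is constant, and $\Omega$ is a geodesic ball. \qed

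\appendix
\section{Failure of log-concavity}\label{app}

\begin{prop}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item For every $\sigma>0$ there is a smooth domain in $\Hy^{n+1}$, with $\cO$ in its interior and $|\kappa_i-1|<\sigma$ for all $i$, such that $W_k^2<W_{k-1}W_{k+1}$ for all $1\le k\le n$.
\item There is a smooth domain in $\Hy^{n+1}$ with $S>0$ such that $W_k^2<W_{k-1}W_{k+1}$ for all even $k$ with $2\le k\le n$.
\end{enumerate}
\end{prop}

Since $\II\ge g$ implies static convexity, part (i) shows that $1$ is the smallest constant lower curvature bound that guarantees \eqref{eq:three} for $\eps=0$.

\begin{proof}
We use the half-space model $\{(z,y)\in\R^n\times(0,\infty)\}$. There $\kappa_i=y\kappa_i^e-\nu_y$, where $\nu_y$ is the last component of the Euclidean outward unit normal. Place the origin at $(0,T)$. Then $V=(|z|^2+y^2+T^2)/(2yT)$. As $T\to\infty$, we have $2V/T\to1/y$ and $2u/T\to-\nu_y/y$, locally uniformly.

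(i) Let $\psi\in C_c^\infty(\R^n)$ be radial, nonzero and nondecreasing in $|z|$. Integration by parts gives
\[
I:=\int_{\R^n}|D\psi|^2\Delta\psi\,dz=\frac23(n-1)\,\omega_{n-1}\int_0^\infty\psi'(\varrho)^3\varrho^{n-2}\,d\varrho>0 .
\]
Near $(0,1)$, the centered sphere of radius $\log T$ is a graph that converges locally smoothly to $y=1$. Add $t\psi$ to this graph, where $t>0$ is small and fixed. For large $T$, the resulting domain contains $\cO$ and has $|\kappa_i-1|<\sigma$.

The modification takes place in a fixed compact set, so $W_j=h_j(\log T)+e_j$ with $e_j=O(T)$. The numbers $h_j(\log T)$ are of order $T^{n+1}$, and they form a geometric sequence whose ratio tends to $1$. Hence
\[
W_{k-1}W_{k+1}-W_k^2=h_k(\log T)\big(e_{k+1}-2e_k+e_{k-1}+o(T)\big).
\]
By \eqref{eq:mink}, every domain satisfies $W_{k+1}-2W_k+W_{k-1}=\int(V-u)(p_k-p_{k-1})\,d\mu$. Subtracting this identity for the ball, we find
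\[
\lim_{T\to\infty}\frac2T(e_{k+1}-2e_k+e_{k-1})=\int_{\{y=1+t\psi\}}\frac{1+\nu_y}y\,(p_k-p_{k-1})\,d\mu=\frac{t^3}{2n}I+O(t^4).
\]
Here we used $1+\nu_y=\frac12t^2|D\psi|^2+O(t^4)$ and $p_j=1+\frac jnt\Delta\psi+O(t^2)$. The limit is positive for small $t$, which proves (i).

(ii) Consider the Euclidean convex body $\{|z|\le L+\chi(y),\ 1\le y\le3\}$. Here $\chi$ is a fixed concave function with $\chi(1)=\chi(3)=0$, chosen so that the boundary is smooth. The bottom face has $\kappa_i=1$ and the top face has $\kappa_i=-1$. The rim has bounded curvatures and area $O(L^{n-1})$. So for $1\le j\le n+1$,
\[
\lim_{T\to\infty}\frac2TW_j=\frac{\omega_{n-1}}n L^n\big(1+(-1)^{j-1}3^{-n-1}\big)+O(L^{n-1}).
\]
For large $L$, these limits satisfy the desired strict inequality for every even $k$. This persists under a small perturbation that makes all $\kappa_i^e$ positive. After that perturbation, the eigenvalues $\kappa_i-u/V$ of $S$ converge uniformly to $y\kappa_i^e>0$ as $T\to\infty$. Taking $T$ large proves (ii).
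\end{proof}

\end{document}
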